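# A short proof of the bulk limit of the Gaussian β-ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Valkó and Virág that the Gaussian β-ensemble converges to the Brownian carousel, for every β > 0 and at every location away from the edge scale. We analyse only the top block of the tridiagonal model, where a central limit theorem applies. Monotonicity shows that the ensemble has at least as many points as the carousel. The mean value property of the Poisson kernel shows that it has no more on average. Nothing is estimated near or beyond the turning point of the eigenvalue recursion.

## 1. Introduction

Fix $\beta>0$, and let $\Lambda_1\le\dots\le\Lambda_n$ have density proportional to
$$e^{-\beta\sum_k\Lambda_k^2/4}\prod_{j<k}|\Lambda_j-\Lambda_k|^\beta. \tag{1}$$

The *Brownian carousel* is defined as follows. Let $B$ be hyperbolic Brownian motion in the unit disk: $dB=\frac12(1-|B|^2)\,d\tilde Z$, $B(0)=0$. Here and below, complex Brownian motions such as $\tilde Z$ have independent standard real and imaginary parts. Put
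$$f(t)=\tfrac\beta4e^{-\beta t/4}.$$
For $\lambda\in\mathbb R$, start a boundary point at $1$ and rotate it about $B(t)$ at angular speed $\lambda f(t)$. Let $\alpha_\lambda(t)$ be the hyperbolic angle at $B(t)$ from $1$ to the moving point, followed continuously from $\alpha_\lambda(0)=0$. Then $\mathrm{Sine}_\beta$ is the point process whose counting function is the right-continuous version of $\lambda\mapsto\alpha_\lambda(\infty)/2\pi$. By isometry invariance, the starting points do not affect its law.

**Theorem 1** (Valkó–Virág [VV, Theorem 1]). *If $n^{1/6}(2\sqrt n-|\mu_n|)\to\infty$, then the point process $\Xi_n$ with points*
$$x_k=\sqrt{4n-\mu_n^2}\,(\Lambda_k-\mu_n),\qquad 1\le k\le n,$$
*converges in law, for the vague topology, to $\mathrm{Sine}_\beta$.*

### Known proofs

The proof in [VV] cuts the eigenvalue recursion of the tridiagonal model into three stretches. The first has a diffusion limit. The difficulty is to show that the other two contribute no eigenvalues. The middle stretch needs truncation, van der Corput bounds and a delicate Gronwall argument. The last stretch contains the turning point and needs the stochastic Airy operator theory of Ramírez, Rider and Virág [RRV].

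Lambert and Paquette [LP] obtain much finer asymptotics in the same range of $\mu_n$. They also pass through the turning point, using their earlier work on the stochastic Airy function.

Chabredier and Leblé [CL] give a proof without matrices at a fixed bulk energy. It rests on microscopic local laws, the DLR equations and the uniqueness of the free energy minimizer. Bourgade and Huang [BH] give a convergence criterion for rational $\beta$ by solving the loop equations. Both identify their limit with the carousel by way of [VV].

The circular ensemble, which has no turning point, was treated by Killip and Stoiciu [KS].

### What is new

The new contribution is a proof of Theorem 1 from the first stretch alone. The analysis of the other two stretches is replaced by two soft statements.

* Every limit of $\Xi_n$ has stochastically at least as many points as $\mathrm{Sine}_\beta$ (Section 4).
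* The sequence $\Xi_n$ is tight, and every limit has intensity at most $1/2\pi$ (Section 5).

Since $\mathrm{Sine}_\beta$ has intensity $1/2\pi$, the theorem follows. The first stretch is also simplified. Its recursion is written in a form that is exactly linear in the noise, and all its oscillating sums are handled by summation by parts. We use no edge limit, local law or uniqueness theorem, and one argument covers all $\mu_n$.

Several ingredients are borrowed, and are proved here in the form needed. Phase counting, coordinates centred at the fixed point, randomization of the phase and the argument for Lemma 2 come from [VV]. Linear diffusion limits of transfer matrices appear in [KVV]. Section 5 is a form of spectral averaging (see [SW], and [VV2] for $\mathrm{Sine}_\beta$). Painchaud and Paquette [PP] use independent spectral weights to pass from spectral measures to points in the Airy-to-sine transition.

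We use one result from random matrix theory.

**Tridiagonal model** (Dumitriu–Edelman [DE, Theorem 2.12]). *Let $J$ be the symmetric tridiagonal matrix with diagonal $a_0,\dots,a_{n-1}$ and positive off-diagonal $b_1,\dots,b_{n-1}$, all independent, where $a_j\sim\mathcal N(0,2/\beta)$ and $\beta b_j^2\sim\chi^2_{(n-j)\beta}$. Its eigenvalues have law (1). The squared first coordinates $(q_1,\dots,q_n)$ of its unit eigenvectors are independent of the eigenvalues and have law $\mathrm{Dirichlet}(\beta/2,\dots,\beta/2)$.*

### Conventions

An invertible $2\times2$ matrix $T$ acts on the Riemann sphere by the Möbius map $u\mapsto T\cdot u$. We write $\Xi(g)=\int g\,d\Xi$, and $C_c^+$ for the nonnegative continuous functions on $\mathbb R$ with compact support. Put
$$\mu=\mu_n,\qquad N=n-\mu^2/4,$$
so that $x_k=2\sqrt N(\Lambda_k-\mu)$. For large $n$ we have $N\ge\frac12\sqrt n\,(2\sqrt n-|\mu|)$, so the hypothesis gives
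$$n=o(N^3). \tag{2}$$
By passing to subsequences, we may assume that $\mu/\sqrt N$ converges in $[-\infty,\infty]$.

## 2. The carousel as a linear equation

Let $Z$ be a complex Brownian motion. For $\lambda\in\mathbb C$, let $S_\lambda$ solve
$$dS_\lambda=\frac12\begin{pmatrix}i\lambda f\,dt&dZ\\ d\bar Z&-i\lambda f\,dt\end{pmatrix}S_\lambda,\qquad S_\lambda(0)=\mathrm{Id}. \tag{3}$$

We check that this describes the carousel. We have $S_0=\begin{pmatrix}v&w\\ \bar w&\bar v\end{pmatrix}$, with $dv=\frac12\bar w\,dZ$ and $dw=\frac12\bar v\,dZ$. Itô's formula gives $|v|^2-|w|^2=e^{-t/2}$, so $S_0(t)$ is an automorphism of the disk. It sends $B=-w/v$ to $0$. Since $(dZ)^2=0$,
$$dB=\tfrac12(1-|B|^2)\,d\tilde Z,\qquad d\tilde Z=-(\bar v/v)\,dZ.$$
Thus $B$ is hyperbolic Brownian motion.

By variation of constants, $S_\lambda=S_0R_\lambda$, where
$$\partial_tR_\lambda=\tfrac12 i\lambda f\;S_0^{-1}\operatorname{diag}(1,-1)\,S_0\;R_\lambda,\qquad R_\lambda(0)=\mathrm{Id}.$$
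In particular $S_\lambda(t)$ is invertible, jointly continuous, and entire in $\lambda$. For real $\lambda$, this ordinary differential equation is rotation about $B(t)$ at angular speed $\lambda f(t)$.

For real $\lambda$, write $R_\lambda(t)\cdot1=e^{i\gamma_\lambda(t)}$ and $S_\lambda(t)\cdot1=e^{i\varphi_\lambda(t)}$, with jointly continuous arguments vanishing at $t=0$. Then $e^{i\gamma_\lambda}$ is the moving point of the carousel, and
$$\partial_t\gamma_\lambda=\lambda f\,\frac{|e^{i\gamma_\lambda}-B|^2}{1-|B|^2}. \tag{4}$$
Since $S_0(t)$ moves $B(t)$ to $0$, we have $\alpha_\lambda=\varphi_\lambda-\varphi_0$. Finally, $S_\lambda(1,1)^{\mathsf T}=(p,\bar p)^{\mathsf T}$ with $dp=\frac12(i\lambda fp\,dt+\bar p\,dZ)$. As $\varphi_\lambda=2\operatorname{Im}\log p$, we obtain
$$d\varphi_\lambda=\lambda f\,dt+\operatorname{Im}(e^{-i\varphi_\lambda}dZ). \tag{5}$$

**Lemma 2.** *For a bounded interval $I=(\lambda,\lambda']$, let $\Delta_t(I)=\varphi_{\lambda'}(t)-\varphi_\lambda(t)$. As $t\to\infty$, it converges almost surely to a limit in $2\pi\mathbb Z_{\ge0}$ with mean $|I|$.*

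*Proof.* By (4), $\gamma_{\lambda'}-\gamma_\lambda$ has positive derivative whenever it lies in $2\pi\mathbb Z$. The lift of the circle map $S_0(t)$ to $\mathbb R$ is increasing and commutes with translation by $2\pi$. Hence
$$\lfloor\Delta_t/2\pi\rfloor=\lfloor(\gamma_{\lambda'}-\gamma_\lambda)/2\pi\rfloor$$
is nondecreasing in $t$, and $\Delta_t\ge0$.

By (5), $\Delta_t-|I|\int_0^tf$ is a continuous martingale with quadratic variation $\int_0^t4\sin^2(\Delta_s/2)\,ds$. It is bounded below, since $\int_0^\infty f=1$. So it converges to an integrable limit and has finite total quadratic variation. This forces $\Delta_\infty\in2\pi\mathbb Z$. The monotonicity above gives $0\le\Delta_t\le\Delta_\infty+2\pi$, so $\mathbb E\Delta_\infty=|I|$ by dominated convergence. ∎

Taking right limits of $\alpha_\lambda(\infty)/2\pi$ along rational $\lambda$ gives a counting function. By the formula for the mean, it agrees almost surely with $\alpha_\lambda(\infty)/2\pi$ at each fixed $\lambda$. So $\mathrm{Sine}_\beta$ is well defined, has intensity $1/2\pi$, and satisfies
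$$\Delta_t(I)\to2\pi\,\mathrm{Sine}_\beta(I)\quad\text{almost surely}. \tag{6}$$

## 3. The top block

### An exact recursion

Delete the first $j$ rows and columns of $J$ to get $J_j$. Let $G_j(x)$ be the top left entry of $(x-J_j)^{-1}$, and let $r_j=1/G_j$. The spectral theorem and the Schur complement formula give
$$G_0(x)=\sum_k\frac{q_k}{x-\Lambda_k},\qquad r_{j+1}=\frac{b_{j+1}^2}{x-a_j-r_j}. \tag{7}$$
For $0\le j<N$, define the deterministic numbers
$$h_j=\sqrt{N-j},\qquad\zeta_j=\frac\mu2-ih_j,\qquad\omega_j=\bar\zeta_j/\zeta_j,\qquad\eta_j=\omega_0\omega_1\cdots\omega_j.$$
Note that $|\zeta_j|^2=n-j$. So $\zeta_{j+1}$ is a fixed point of the recursion in (7) when $x=\mu$ and $a_j,b_{j+1}^2$ are replaced by their means.

Put $\delta=\lambda/(2\sqrt N)$ and $x=\mu+\delta$, and define
$$u_j(\lambda)=\eta_j\,\frac{r_j(x)-\zeta_j}{r_j(x)-\bar\zeta_j},\qquad Y_j=a_j+\frac{b_{j+1}^2}{\zeta_{j+1}}+\zeta_j-\mu.$$
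Each $u_j$ is a rational function of $\lambda$. We record two properties.

**(a)** The points of $\Xi_n$ are the solutions of $u_0(\lambda)=1$, since this equation says $r_0(x)=0$.

**(b)** As $\lambda$ increases through $\mathbb R$, $u_j(\lambda)$ moves clockwise on the unit circle. Indeed, $G_j$ decreases between its poles, so $r_j$ increases between its poles, and $\arg(r-\zeta_j)$ decreases in $r\in\mathbb R$.

Substituting (7) into the definition of $u_{j+1}$ gives
$$u_{j+1}=\eta_j\,\frac{r_j-\zeta_j+Y_j-\delta}{r_j-\bar\zeta_j+\bar Y_j-\delta}.$$
The numerator $y_1=\eta_j(r_j-\zeta_j)$ and denominator $y_2=r_j-\bar\zeta_j$ of $u_j$ satisfy $(\bar\eta_jy_1-y_2)/(2ih_j)=1$. Therefore
$$u_{j+1}=(\mathrm{Id}+A_j)\cdot u_j,\qquad A_j=\frac1{2ih_j}\begin{pmatrix}Y_j-\delta&-\eta_j(Y_j-\delta)\\ \bar\eta_j(\bar Y_j-\delta)&-(\bar Y_j-\delta)\end{pmatrix}. \tag{8}$$
These steps are invertible for every $\lambda\in\mathbb C$, since
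$$\det(\mathrm{Id}+A_j)=1+\operatorname{tr}A_j=\frac{b_{j+1}^2h_{j+1}}{|\zeta_{j+1}|^2h_j}>0.$$
For real $\lambda$ they preserve the unit circle.

Fix $t>0$, and set
$$\sigma=1-e^{-\beta t/2},\qquad m=\lfloor\sigma N\rfloor,\qquad T_n(\lambda)=(\mathrm{Id}+A_{m-1})\cdots(\mathrm{Id}+A_0).$$
The matrix $T_n$ involves only $a_0,\dots,a_{m-1}$ and $b_1,\dots,b_m$, none of which is an entry of $J_m$. This gives a third property.

**(c)** $u_m(\lambda)=T_n(\lambda)\cdot u_0(\lambda)$, and the random functions $T_n$ and $u_m$ are independent.

Properties (b) and (c) are all that we will use about $u_m$.

### The limit of $T_n$

The following lemma is standard. For completeness, it is proved in the appendix. Matrix norms are Hilbert–Schmidt norms.

**Lemma 3.** *Let $0<\sigma<1$, $N=N_n\to\infty$ and $m=\lfloor\sigma N\rfloor$. For each $n$, let $A_0,\dots,A_{m-1}$ be independent random complex $d\times d$ matrices with*
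$$\|\mathbb EA_j\|+\mathbb E\|A_j\|^2\le C/N.$$
*Suppose that $X_n(s)=\sum_{j<\lfloor sN\rfloor}A_j$, $0\le s\le\sigma$, converges in finite-dimensional distributions to a continuous Gaussian process $X$ with independent increments and Lipschitz mean and covariance. Then $(\mathrm{Id}+A_{m-1})\cdots(\mathrm{Id}+A_0)$ has second moment bounded in terms of $C$ and $d$. It converges in law to $\Pi(\sigma)$, where $d\Pi=dX\,\Pi$ and $\Pi(0)=\mathrm{Id}$.*

**Proposition 4.** *For fixed $t$, the function $T_n$ converges in law, locally uniformly on $\mathbb C$, to*
$$T(\lambda)=\operatorname{diag}(\mathcal E,\bar{\mathcal E})\,S_\lambda(t).$$
*Here $\mathcal E\ne0$ is independent of $S$, and $\mathcal E/\bar{\mathcal E}=e^{i\Theta}$ with $\Theta$ real Gaussian of variance at least $t$.*

*Proof.* Constants may depend on $\beta$, on $t$ and on a bound for $|\lambda|$. For $j\le m$, $h_j$ is of order $\sqrt N$.

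*Step 1: oscillating sums.* Let
$$c_j=\frac1{\omega_j-1}=\frac{\zeta_j}{2ih_j}=-\frac12-\frac{i\mu}{4h_j}.$$
Since $\eta_{j+1}=\omega_{j+1}\eta_j$,
$$\eta_j=c_{j+1}(\eta_{j+1}-\eta_j),\qquad(1+\omega_{j+1})\eta_j^2=c_{j+1}(\eta_{j+1}^2-\eta_j^2).$$
The sequence $(c_j)_{j\le m}$ has constant real part and monotone imaginary part. So its supremum norm and total variation are both $O(\sqrt{n/N})$, which is $o(N)$ by (2). Summation by parts shows that each of the sequences
$$e_j=\eta_j,\qquad e_j=\eta_{j+1},\qquad e_j=(1+\omega_{j+1})\eta_j^2\qquad(j<m)$$
has partial sums that are uniformly $o(N)$. A second summation by parts gives
$$\max_{k\le m}\Big|\sum_{j<k}w_je_j\Big|\to0\quad\text{for any monotone weights }w_j=O(1/N). \tag{9}$$

*Step 2: the central limit theorem.* In this step, sums are over $j<\lfloor sN\rfloor$ with $s\le\sigma$. Define a new time $\tau\in[0,t]$ by $1-s=e^{-\beta\tau/2}$. By (8),
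$$\sum A_j=\begin{pmatrix}U_n&V_n\\ \bar V_n&\bar U_n\end{pmatrix}+\frac{i\lambda}4\sum\frac1{\sqrt N\,h_j}\begin{pmatrix}1&-\eta_j\\ \bar\eta_j&-1\end{pmatrix},$$
where
$$U_n=\sum\frac{Y_j}{2ih_j},\qquad V_n=-\sum\frac{\eta_jY_j}{2ih_j}.$$
By (9) and a Riemann sum, the term containing $\lambda$ tends to $\operatorname{diag}(1,-1)$ times
$$\frac{i\lambda}2\big(1-\sqrt{1-s}\big)=\frac{i\lambda}2\int_0^\tau f.$$

A hat will denote centring. The $Y_j$ are independent. The variable $b_j^2$ has mean $|\zeta_j|^2$, variance $2|\zeta_j|^2/\beta$ and fourth central moment $O(|\zeta_j|^4)$. Hence
$$\mathbb EY_j=\frac{-i}{h_j+h_{j+1}},\qquad\mathbb E|\hat Y_j|^2=\frac4\beta,\qquad\mathbb E\hat Y_j^2=\frac2\beta(1+\omega_{j+1}),\qquad\mathbb E|\hat Y_j|^4=O(1).$$
In particular $\|\mathbb EA_j\|+\mathbb E\|A_j\|^2=O(1/N)$. By (9), the following four quantities tend to zero:
$$\mathbb EV_n=\sum\frac{\eta_j}{2h_j(h_j+h_{j+1})},\qquad\mathbb E\hat V_n^2=-\sum\frac{(1+\omega_{j+1})\eta_j^2}{2\beta h_j^2},$$
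$$\mathbb E\hat U_n\hat V_n=\sum\frac{\eta_j+\eta_{j+1}}{2\beta h_j^2},\qquad\mathbb E\overline{\hat U_n}\hat V_n=-\sum\frac{\eta_j}{\beta h_j^2}.$$
The remaining moments are Riemann sums:
$$\mathbb EU_n\to\tfrac14\log(1-s),\qquad\mathbb E|\hat U_n|^2=\mathbb E|\hat V_n|^2=\sum\frac1{\beta h_j^2}\to\frac\tau2,$$
and $\mathbb E\hat U_n^2=-\sum(1+\omega_{j+1})/(2\beta h_j^2)$, which converges because $\mu/\sqrt N$ does. All these limits are Lipschitz in $s$.

By Lyapunov's central limit theorem, $(U_n,V_n)$ converges in finite-dimensional distributions to a pair $(U,V)$ of *independent* continuous Gaussian processes with independent increments. From now on we parametrize them by $\tau$. Then $2V$ is a complex Brownian motion. The contribution of the $a_j$ alone gives
$$\operatorname{Var}\operatorname{Im}U(t)\ge\lim_n\sum_{j<m}\frac1{2\beta h_j^2}=\frac t4.$$

*Step 3: the product.* Apply Lemma 3 to block diagonal matrices, with one block for each of finitely many values of $\lambda$. The $T_n(\lambda)$ converge jointly to the values at time $t$ of the solutions of
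$$d\Pi_\lambda=\begin{pmatrix}dU+\frac12i\lambda f\,d\tau&dV\\ d\bar V&d\bar U-\frac12i\lambda f\,d\tau\end{pmatrix}\Pi_\lambda,\qquad\Pi_\lambda(0)=\mathrm{Id}.$$
The lemma also bounds $\mathbb E\|T_n(\lambda)\|^2$ locally uniformly in $\lambda$. Cauchy's formula then bounds $\mathbb E\sup_K\|T_n\|^2$ for each compact $K$. By Montel's theorem, $T_n$ is tight for locally uniform convergence.

To identify the limit, let $\mathcal E=\exp(U-\frac12[U,U])$, so that $d\mathcal E=\mathcal E\,dU$. Define $dZ=2(\bar{\mathcal E}/\mathcal E)\,dV$. Given $U$, the factor $\bar{\mathcal E}/\mathcal E$ is deterministic and has modulus one. So $Z$ is a complex Brownian motion independent of $U$.

Let $S_\lambda$ solve (3) with this $Z$. As $U$ and $V$ have no cross variation, the product rule gives $\Pi_\lambda=\operatorname{diag}(\mathcal E,\bar{\mathcal E})S_\lambda$. The bracket $[U,U]$ is deterministic, so at time $t$ we may take $\Theta=2\operatorname{Im}U(t)+\text{const}$. ∎

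Let $\varepsilon(t)$ be the total variation distance between $\mathcal N(0,t)$ modulo $2\pi$ and the uniform law. Then $\varepsilon(t)\to0$ as $t\to\infty$, and $\Theta$ modulo $2\pi$ is within $\varepsilon(t)$ of uniform.

The Riemann sphere is compact, so (c) and Proposition 4 have the following consequence.

**(d)** Fix $t>0$ and $z\in\mathbb C$. Every subsequence has a further subsequence along which $(T_n,u_m(z))$ converges in law to $(T,u_*)$, where $\Theta$, $S$ and the random point $u_*$ of the sphere are independent.

## 4. At least as many points as the carousel

**Proposition 5.** *For $g\in C_c^+$ and $y\ge0$,*
$$\liminf_n\mathbb P(\Xi_n(g)>y)\ge\mathbb P(\mathrm{Sine}_\beta(g)>y).$$

*Proof.* By approximation from below, it suffices to prove this for step functions $g=\sum_{l=1}^dg_l\mathbf 1_{I_l}$, with $g_l\ge0$ and bounded intervals $I_l$ of the form $(\lambda,\lambda']$.

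Fix $t>0$ and $0<\kappa<\pi$. For real $\lambda$, let $\phi_n(\lambda)$ and $\psi_n(\lambda)$ be continuous arguments of $T_n(\lambda)\cdot1$ and $u_m(\lambda)$. By (a) and (c), $\lambda$ is a point of $\Xi_n$ exactly when $\phi_n(\lambda)-\psi_n(\lambda)\in2\pi\mathbb Z$.

For $I=(\lambda,\lambda']$, put $D_n(I)=\phi_n(\lambda')-\phi_n(\lambda)$. By Proposition 4, the $D_n(I_l)$ converge jointly in law to the $\Delta_t(I_l)$.

Call $I$ *bad* if $\phi_n(\lambda)-\psi_n(\lambda)$ is at distance at most $\kappa$ from $2\pi\mathbb Z$. By (d), every subsequential limit of this angle modulo $2\pi$ is $\Theta$ plus an independent angle. Hence
$$\limsup_n\mathbb P(I\text{ is bad})\le\kappa/\pi+\varepsilon(t).$$

By (b), $\psi_n$ is decreasing, so the increment of $\phi_n-\psi_n$ across $I$ is at least $D_n(I)$. If $I$ is not bad and $D_n(I)>2\pi k-\kappa$, the intermediate value theorem gives at least $k$ points of $\Xi_n$ in $I$. Thus, unless $I$ is bad,
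$$\Xi_n(I)\ge\ell(D_n(I)),\qquad\text{where }\ell(x)=\max\{k\in\mathbb Z:x>2\pi k-\kappa\}.$$
The function $\ell$ is lower semicontinuous, so the portmanteau theorem gives
$$\liminf_n\mathbb P(\Xi_n(g)>y)\ge\mathbb P\Big(\sum_lg_l\,\ell(\Delta_t(I_l))>y\Big)-d\Big(\frac\kappa\pi+\varepsilon(t)\Big).$$
Also $\ell=k$ in a neighbourhood of $2\pi k$. By (6), almost surely $\ell(\Delta_t(I_l))=\mathrm{Sine}_\beta(I_l)$ for all large $t$. Let $t\to\infty$, and then $\kappa\to0$. ∎

## 5. No more points on average

**Proposition 6.** *The sequence $\Xi_n$ is tight. Every subsequential limit $\Xi$ satisfies $\mathbb E\,\Xi(g)\le\frac1{2\pi}\int g$ for all $g\in C_c^+$.*

*Proof.* Fix $z$ with $\operatorname{Im}z<0$, and consider the Poisson kernels
$$P_z(x)=\frac{2|\operatorname{Im}z|}{|x-z|^2},\qquad Q(u)=\operatorname{Re}\frac{1+u}{1-u}=\frac{1-|u|^2}{|1-u|^2}.$$
Since $|\zeta_0|^2=n$, the definition of $u_0$ gives
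$$u_0=\frac{\bar\zeta_0-nG_0}{\zeta_0-nG_0},\qquad\text{so}\qquad\frac{1+u_0}{1-u_0}=\frac{2nG_0-\mu}{2i\sqrt N}.$$
Take real parts at $\lambda=z$ and use (7):
$$Q(u_0(z))=\sum_knq_k\,P_z(x_k). \tag{10}$$
In particular $|u_0(z)|<1$.

*Step 1: every subsequential limit law $\nu$ of $u_0(z)$ is rotation invariant.* Fix $t$. By (c) and (d), $\nu$ is the law of
$$S_z(t)^{-1}\cdot(e^{-i\Theta}u_*),$$
with $S$, $\Theta$ and $u_*$ independent. Replace $\Theta$ by an independent uniform angle $\Theta'$. This gives a law $\nu_t$ within $\varepsilon(t)$ of $\nu$ in total variation.

The law $\nu_t$ is rotation invariant. Indeed, let $\rho=\operatorname{diag}(e^{i\theta},1)$. Then
$$e^{i\theta}\Big(S_z(t)^{-1}\cdot(e^{-i\Theta'}u_*)\Big)=\big(\rho S_z(t)\rho^{-1}\big)^{-1}\cdot\big(e^{-i(\Theta'-\theta)}u_*\big).$$
The process $\rho S_z\rho^{-1}$ solves (3) with $e^{i\theta}Z$ in place of $Z$, so it has the law of $S_z$. The angle $\Theta'-\theta$ is again uniform.

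The law $\nu$ does not depend on $t$. Letting $t\to\infty$ shows that it is rotation invariant too.

*Step 2: the weighted count.* Such a law $\nu$ has no atom at $1$, the only singularity of $Q$. The mean of $Q$ on each circle $|u|=r<1$ is $1$, and $Q$ vanishes on the unit circle away from $1$. Hence $\int Q\,d\nu\le1$.

Let $g\in C_c^+$ satisfy $g\le P_z$, and put $W_n=\sum_knq_k\,g(x_k)$. By (10), $W_n\le Q(u_0(z))$. Therefore
$$\limsup_n\mathbb E[W_n\wedge M]\le1\qquad\text{for every }M>0. \tag{11}$$
By Markov's inequality, $W_n$ is tight.

*Step 3: removing the weights.* Let $L_n=\Xi_n(g)$. The variables $nq_k$ are independent of $\Xi_n$. They have mean $1$, variance $(n-1)/(1+n\beta/2)\le2/\beta$, and negative covariances. With $c=2\|g\|_\infty/\beta$, it follows that
$$\mathbb E[W_n\mid\Xi_n]=L_n,\qquad\operatorname{Var}(W_n\mid\Xi_n)\le cL_n.$$
Chebyshev's inequality gives $\mathbb P(L_n>K)\le2\,\mathbb P(W_n>K/2)$ for $K\ge8c$, so $L_n$ is tight. Every function in $C_c^+$ is bounded by a multiple of $P_z$, so $\Xi_n$ is tight.

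Next, the inequality $w\le w\wedge M+w^2/M$ gives
$$\mathbb E[L_n;L_n<K]=\mathbb E[W_n;L_n<K]\le\mathbb E[W_n\wedge M]+\frac{K^2+cK}M.$$
Let $n\to\infty$ along a subsequence on which $\Xi_n$ converges to $\Xi$. Use (11) and the lower semicontinuity of $x\mathbf 1_{x<K}$ on $[0,\infty)$. Then let $M\to\infty$, and finally $K\to\infty$. We obtain $\mathbb E\,\Xi(g)\le1$. Letting $g\uparrow P_z$ gives
$$\mathbb E\,\Xi(P_z)\le1\qquad\text{whenever }\operatorname{Im}z<0.$$

Now let $g\in C_c^+$ be arbitrary. For $y>0$, the function $g_y=\int g(x)P_{x-iy}\,dx$ satisfies $\mathbb E\,\Xi(g_y)\le\int g$. As $y\downarrow0$, it converges pointwise to $2\pi g$. Fatou's lemma completes the proof. ∎

## 6. Proof of Theorem 1

By Proposition 6, $\Xi_n$ is tight. Let $\Xi$ be a subsequential limit, and let $g\in C_c^+$. By Proposition 5,
$$\mathbb P(\Xi(g)>y)\ge\mathbb P(\mathrm{Sine}_\beta(g)>y)$$
for all but countably many $y\ge0$. The integral of the right side over $y\ge0$ equals $\frac1{2\pi}\int g$, by Lemma 2. The integral of the left side is at most $\frac1{2\pi}\int g$, by Proposition 6.

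So the two sides agree for almost every $y$, and $\Xi(g)$ has the law of $\mathrm{Sine}_\beta(g)$. Thus $\Xi$ and $\mathrm{Sine}_\beta$ have the same Laplace functional, and hence the same law. ∎

## Appendix: proof of Lemma 3

We compare both sides with an Euler scheme. Below, $C'$ denotes constants depending only on $C$ and $d$.

Let $\mathcal I$ be a set of indices, and let each matrix $H_j$ be a function of $A_0,\dots,A_{j-1}$. Split $A_j$ into its mean and its centred part. Cauchy–Schwarz for the first and orthogonality for the second give
$$\mathbb E\Big\|\sum_{j\in\mathcal I}A_jH_j\Big\|^2\le\frac{C'}N\sum_{j\in\mathcal I}\mathbb E\|H_j\|^2. \tag{12}$$
The product $\Pi_k$ of the first $k$ factors satisfies $\Pi_k=\mathrm{Id}+\sum_{j<k}A_j\Pi_j$. By (12) and Gronwall's inequality,
$$\mathbb E\|\Pi_k\|^2\le C',\qquad\mathbb E\|\Pi_k-\Pi_j\|^2\le C'|k-j|/N.$$

Fix an integer $p\ge1$, and cut the indices into $p$ blocks at the points $\lfloor l\sigma N/p\rfloor$. Let $j^*$ be the first index of the block containing $j$, and define $\tilde\Pi_k=\mathrm{Id}+\sum_{j<k}A_j\tilde\Pi_{j^*}$. Then
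$$\Pi_k-\tilde\Pi_k=\sum_{j<k}A_j(\Pi_j-\Pi_{j^*})+\sum_{j<k}A_j(\Pi_{j^*}-\tilde\Pi_{j^*}).$$
By (12), the errors $E_k=\max_{j\le k}\mathbb E\|\Pi_j-\tilde\Pi_j\|^2$ satisfy
$$E_k\le\frac{C'}p+\frac{C'}N\sum_{j<k}E_j.$$
Gronwall's inequality gives $E_m\le C'/p$.

The matrix $\tilde\Pi_m$ is the ordered product of the $p$ matrices
$$\mathrm{Id}+X_n(l\sigma/p)-X_n((l-1)\sigma/p),\qquad1\le l\le p.$$
As $n\to\infty$, it converges in law to the same product formed from $X$, which is the Euler approximation of $\Pi(\sigma)$. The same argument, with the Itô isometry in place of orthogonality, bounds the mean square error of that approximation by $C'/p$. Let $p\to\infty$. ∎

## References

[BH] P. Bourgade and J. Huang, *Loop equations characterize random matrix statistics*, arXiv:2607.07617.

[CL] S. Chabredier and T. Leblé, *DLR variational principle for the one-dimensional log-gas and another proof of existence of Sine$_\beta$*, arXiv:2611.19271.

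[DE] I. Dumitriu and A. Edelman, *Matrix models for beta ensembles*, J. Math. Phys. 43 (2002), 5830–5847.

[KS] R. Killip and M. Stoiciu, *Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles*, Duke Math. J. 146 (2009), 361–399.

[KVV] E. Kritchevski, B. Valkó and B. Virág, *The scaling limit of the critical one-dimensional random Schrödinger operator*, Comm. Math. Phys. 314 (2012), 775–806.

[LP] G. Lambert and E. Paquette, *Bulk asymptotics of the Gaussian β-ensemble characteristic polynomial*, arXiv:2508.01458.

[PP] V. Painchaud and E. Paquette, *Operator level soft edge to bulk transition in β-ensembles via canonical systems*, arXiv:2502.10305.

[RRV] J. Ramírez, B. Rider and B. Virág, *Beta ensembles, stochastic Airy spectrum, and a diffusion*, J. Amer. Math. Soc. 24 (2011), 919–944.

[SW] B. Simon and T. Wolff, *Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians*, Comm. Pure Appl. Math. 39 (1986), 75–90.

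[VV] B. Valkó and B. Virág, *Continuum limits of random matrices and the Brownian carousel*, Invent. Math. 177 (2009), 463–508.

[VV2] B. Valkó and B. Virág, *Palm measures for Dirac operators and the Sine$_\beta$ process*, arXiv:2207.10626.
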